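\documentclass[aps,twocolumn,prl,letterpaper,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\avg}[1]{\left\langle{#1}\right\rangle}
\newcommand{\im}{\mathrm{i}}
\newcommand{\q}{\hat{q}}
\newcommand{\X}{\hat{X}}
\newcommand{\Y}{\hat{Y}}
\newcommand{\bX}{\hat{\cal X}}
\newcommand{\bY}{\hat{\cal Y}}
\newcommand{\ta}{\tilde{\alpha}}

\begin{document}

\title{An optimal test of classical gravity at any temperature in the common and differential motion of two masses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an optical interferometer monitoring two masses can, at any temperature, falsify every model of gravity built from local operations and classical communication.
The reason is that a known thermal force acts on the outgoing light exactly as optical loss does, whatever gravity may be.
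The test needs no entanglement, squeezed input or second interaction between the masses, and allows the classical model arbitrary memory and non-Gaussian noise.
With strong light and ideal detection, its error probabilities are the smallest possible for its bandwidth.
We also bound the duration of any test of unlimited bandwidth.
The price is a calibration of the thermal force, and we find the accuracy that is necessary and sufficient.
\end{abstract}

\maketitle

\emph{Introduction:}
When Cavendish reported the attraction between lead spheres in 1798, a good part of his account dealt with disturbances caused by small differences of temperature~\cite{Cavendish}.
The question now put to such spheres is whether their attraction is quantum.
Heat is still the obstacle.

That question becomes operational on asking whether gravity can be simulated by local operations and classical communication (LOCC).
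Proposals look for entanglement~\cite{Bose,Marletto,Miao}, for dynamics that LOCC cannot imitate~\cite{Lami}, or for the absence of the noise that LOCC must produce~\cite{KT,KTM,Fabiano,Monitoring}.
They share a barrier.
Above a minute level of thermal noise, the quantum interaction and the noise together are themselves LOCC~\cite{KTM,Li}.

Several routes past this barrier have been suggested.
Datta and Miao~\cite{DM} found a squeezing of the differential mode of an interferometer that survives at any temperature.
It falsifies the Schr\"odinger-Newton equation, but classical models with measurement and feedback can mimic such signatures~\cite{Liu,Role}.
Others seek the noise of Markovian classical models against a thermal background~\cite{Kryhin,Angeli}.
Most recently, Miki, Li and Chen~\cite{Assisted} add a calibrated coherent interaction that brings two squeezed masses to the brink of entanglement, so that gravity tips them over.
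Their analysis is also Markovian.
To our knowledge, the time needed by the best possible test above the barrier has not been determined.

In this Letter, we show that the interferometer of Ref.~\cite{DM}, read out differently, can falsify \emph{all} LOCC models at any temperature.
We derive an inequality, exact for records of finite length, that these models obey and quantum gravity violates.
We then prove that no experiment of the same bandwidth has smaller errors than the ideal version of this test.
We end with a limit on all experiments, whatever their bandwidth.

\emph{Principle - Thermal noise as optical loss:}
Two oscillators $j=A,B$ of mass $m$ and frequency $\omega_m,$ a distance $d$ apart, are the end mirrors of two broadband cavities.
If gravity is quantum, the hamiltonian for small displacements is~\cite{DM,Chen}
\begin{align}
\hat H={}&\sum_{j}\left[\frac{\hat p_j^2}{2m}+\frac{m\omega_m^2}{2}\q_j^2-(\alpha\X_j+f_j)\,\q_j\right]\nonumber\\
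&-\frac{g}{2}(\q_A-\q_B)^2,
\label{eq:H}
\end{align}
with $g=2Gm^2/d^3\equiv2m\omega_G^2.$
The optical quadratures obey $[\X_j(t_1),\Y_k(t_2)]=\im\delta_{jk}\delta(t_1-t_2)$ and enter in the vacuum state, while $\alpha^2$ is proportional to the laser power.
The common ($+$) and differential ($-$) modes, $\q_\pm=(\q_A\pm\q_B)/\sqrt2$ and likewise for the light, have frequencies $\omega_+=\omega_m$ and $\omega_-=(\omega_m^2-2g/m)^{1/2}.$

The thermal forces $f_j$ are independent, classical, Gaussian and white, with two-sided spectral density $S=2m\gamma_mk_BT.$
As in Ref.~\cite{Li}, we neglect the friction $\gamma_m$ at fixed $S$; the last Appendix restores it.
The barrier is set by
\be
\epsilon=\frac{\hbar g}{S}=\frac{\hbar\omega_G^2}{\gamma_mk_BT}.
\ee
For $\epsilon\le1,$ no local control can make gravity entangle the two sites~\cite{Li}.

We call a model \emph{classical} if it replaces the last term of Eq.~\eqref{eq:H} by any LOCC process on the masses.
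It may have unlimited memory, classical or local quantum.
It may be non-Gaussian and non-stationary, and need not reproduce Newton's law.
We make three assumptions.
(i)~The value of $S$ is known.
(ii)~Gravity acts on the masses, and learns of the light and of $f_j$ only through them.
(iii)~The sites begin unentangled, and the results of the optical readout do not act on the masses during the run.
The third can be enforced by delaying the light~\cite{Role}.
Were $f_j$ absent, a classical model would thus leave the two outgoing beams separable for every $\alpha.$

To include $f_j,$ write it as $\sqrt{2S}\,\X_j',$ where $\X_j'$ is the amplitude quadrature of a fictitious, unobserved vacuum field.
This is exact, since $\X_j'$ commutes with itself at all times and has Gaussian white statistics of spectral density $1/2.$
With $\ta^2=\alpha^2+2S,$ define
\be
\bX_j=\frac{\alpha\X_j+\sqrt{2S}\X_j'}{\ta},\qquad
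\X_j^\circ=\frac{\sqrt{2S}\X_j-\alpha\X_j'}{\ta},
\ee
and similarly $\bY_j,\Y_j^\circ.$
This is a beam splitter transformation, so the new fields also enter in independent vacua.
The mass feels only the force $\ta\bX_j,$ and the field $\X_j^\circ$ is never coupled.
Inverting the transformation at the output, and absorbing the vacuum noise of a detector of efficiency $\eta_d$ into $\X_j^\circ,$ the detected light is
\be
\X_j^{\rm det}=\sqrt\eta\,\bX_j^{\rm out}+\sqrt{1-\eta}\,\X_j^\circ,\qquad \eta=\frac{\eta_d\,\alpha^2}{\alpha^2+2S},
\label{eq:loss}
\ee
and similarly for $\Y_j^{\rm det}.$
\emph{The hot experiment is therefore identical to a noiseless one with coupling $\ta,$ followed by a known optical loss.}

This equivalence is familiar for a continuously measured oscillator~\cite{WM,Doherty}, as is the compensation of known losses~\cite{Kiss}.
What matters here is that the last term of Eq.~\eqref{eq:H} was never used.
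Equation~\eqref{eq:loss} holds even for a model that senses the thermal motion and cools it by feedback, in which case merely subtracting $S$ from a measured force noise would be unjustified.

\emph{Practice - Optomechanical inequality:}
Consider a run of duration $t.$
For real functions on $[0,t],$ write $(a,b)=\int ab\,dt'$ and $\X[a]=\int a\X dt'.$
Let $\phi$ be a smooth waveform with $\phi=\dot\phi=0$ at both ends, and $L_\pm=m(d^2/dt'^2+\omega_\pm^2).$
These operators are symmetric on such waveforms, and $L_+-L_-=2g.$
We define the filters
\be
a_\pm=\frac{\hbar}{\ta}L_\pm\phi,\qquad b_\pm=-\ta\phi\pm a_\mp,
\label{eq:filters}
\ee
and measure, at the common and differential ports,
\be
\hat r_\pm=\frac{1}{\sqrt\eta}\left(\Y_\pm^{\rm det}[a_\pm]+\X_\pm^{\rm det}[b_\pm]\right).
\label{eq:r}
\ee
The first term of $b_\pm$ evades the radiation pressure noise~\cite{Kimble}.
The second turns $\hat r_\pm$ into an Einstein-Podolsky-Rosen pair~\cite{Duan}.
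It does in the readout what the auxiliary interaction of Ref.~\cite{Assisted} does in the laboratory.
For any two waveforms $\phi,\phi'$ we have $(b_\pm,a_\pm')=(b_\pm',a_\pm),$ so all these observables commute.
A frequency-dependent homodyne measurement~\cite{Kimble} at each port yields them together.

We choose $N$ orthonormal waveforms $\phi_k$ that diagonalise
\be
n(\phi,\phi')=\tfrac12\left[(a_+,a_+')+(a_-,a_-')\right],
\ee
with eigenvalues $n_k\le\bar n.$
By Eq.~\eqref{eq:loss}, each result is a sum $r_{\pm k}=u_{\pm k}+\xi_{\pm k}$ of independent terms.
Here $\hat u_\pm=\bY_\pm^{\rm out}[a_\pm]+\bX_\pm^{\rm out}[b_\pm]$ belongs to the noiseless experiment.
The $\xi_\pm$ are Gaussian, independent between the ports, and have covariance $(1-\eta)[(a_\pm,a_\pm')+(b_\pm,b_\pm')]/2\eta.$
Any normalised combination of the $\phi_k$ has $\|a_+\|^2+\|a_-\|^2\le2\bar n$ and $\|b_\pm\|\le\ta+\|a_\mp\|.$
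This covariance matrix is thus at most $S_*$ times the identity, where
\be
S_*=\frac{1-\eta}{2\eta}\left(\ta+\sqrt{2\bar n}\right)^2.
\label{eq:Sstar}
\ee
We add computer-generated Gaussian noise to the data to make it exactly so.
For $\eta_d=1$ and $\alpha\to\infty$ at fixed waveforms, $S_*\to S$ and $n_k\to0.$

If gravity is quantum, the noiseless experiment obeys $L_\pm\q_\pm=\ta\bX_\pm^{\rm in},$ $\bX_\pm^{\rm out}=\bX_\pm^{\rm in}$ and $\bY_\pm^{\rm out}=\bY_\pm^{\rm in}+\ta\q_\pm/\hbar.$
Two integrations by parts give
\be
\hat u_\pm=\bY_\pm^{\rm in}[a_\pm]\pm\bX_\pm^{\rm in}[a_\mp],
\label{eq:uQ}
\ee
whatever the initial state of the masses.
The $2N$ results are then independent centred Gaussians with variances
\be
V_k=S_*+n_k.
\label{eq:V}
\ee

If gravity is classical, they cannot be so small.
Let $R_k=r_{+k}^2+r_{-k}^2.$
We prove in the first Appendix that \emph{every classical model, at every temperature, satisfies}
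\be
\avg{\exp\Big(-\sum_k\mu_kR_k\Big)}\le\prod_k\frac{1}{1+2\mu_k(V_k+\hbar g)}
\label{eq:main}
\ee
\emph{for all} $\mu_k\ge0.$
When $S_*\ge\bar n+\hbar g,$ the whole distribution is bounded.
For all $w_k\ge0$ and all $x,$
\be
\Pr\Big[\sum_kw_kR_k\le x\Big]\le\Pr\Big[\sum_kw_k(V_k+\hbar g)\chi_k\le x\Big],
\label{eq:dom}
\ee
where the $\chi_k$ are independent chi-squared variables with two degrees of freedom.
In particular $\avg{R_k}/2\ge V_k+\hbar g,$ whereas quantum gravity gives $V_k.$
The gap $\hbar g$ is independent of temperature, laser power, optical loss and frequency.

Equation~\eqref{eq:main} supplies a significance without asymptotic approximation.
With $\epsilon_k=\hbar g/V_k,$ the statistic
\be
E=\prod_k(1+\epsilon_k)\exp\left[-\frac{\epsilon_kR_k}{2V_k(1+\epsilon_k)}\right]
\label{eq:E}
\ee
has $\avg{E}\le1$ for every classical model.
By Markov's inequality, $1/E$ is a valid $p$-value against all of them at once.
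Values of $E$ from successive runs may be multiplied, provided each run meets assumption (iii) conditionally on the earlier data.
Quantum gravity gives
\be
\avg{\ln E}=\sum_k\left[\ln(1+\epsilon_k)-\frac{\epsilon_k}{1+\epsilon_k}\right]>0.
\ee

To count the waveforms, note that $\sin\omega t',$ with $\omega$ a multiple of $\pi/t,$ diagonalises $n$ with eigenvalue
\be
n(\omega)=\frac{\hbar^2}{\ta^2}\left[m^2(\omega^2-\bar\omega^2)^2+g^2\right],\quad\bar\omega^2=\frac{\omega_+^2+\omega_-^2}{2}.
\ee
We take the sines in the band $n(\omega)\le\bar n$ and impose $\dot\phi=0$ at the two ends.
This removes at most two dimensions, and the new eigenvalues interlace the old.
A band of $B$ hertz thus holds $N\approx2Bt$ waveforms.
The signal-to-noise ratio (SNR) of $\sum_kR_k/V_k^2,$ that is, the gap in its mean divided by its standard deviation under quantum gravity, is given by
\be
{\rm SNR}^2=\sum_k\epsilon_k^2\approx\frac{t}{\pi}\int_{\rm band}d\omega\left[\frac{\hbar g}{S_*+n(\omega)}\right]^2.
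\label{eq:snr}
\ee
A finite time therefore suffices at any temperature.

As an illustration, take $\omega_G^2=2.6\times10^{-6}\,{\rm s}^{-2},$ the value for gold in Ref.~\cite{DM}.
Entanglement then requires $\gamma_mT<2\times10^{-17}$~K/s.
Suppose the noise is 33 times larger, so that $\epsilon=0.03,$ and let $\eta_d=0.99,$ $\ta^2=100S$ and $\bar n=S/2.$
Then $S_*=1.86S$ and $V_k\le2.36S.$
For $\bar\omega=2\pi\times5.5$~mHz the band extends to $7.8$~mHz, and the SNR exceeds 3 within six weeks for any $m.$
Lower optical loss widens the useful band and admits hotter masses.
These figures remain well beyond present oscillators.

\emph{Classical gravity:}
In the model of Kafri, Taylor and Milburn (KTM)~\cite{KTM}, each position is measured with imprecision spectral density $\hbar/2g.$
The record, multiplied by $-g,$ is applied as a force on the other mass.
Back-action and feedback each add a force noise $\hbar g/2.$
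The model is thus LOCC, yet coincides with Eq.~\eqref{eq:H} upon replacing $S$ by $S+\hbar g.$
It has the same frequencies $\omega_\pm,$ and so reproduces the squeezing of Ref.~\cite{DM} when radiation pressure dominates.
It also turns Eqs.~\eqref{eq:main} and \eqref{eq:dom} into equalities, so neither can be improved.

The same model limits every other experiment.
Allow arbitrary ancillas, entangled probes, feedback and auxiliary interactions.
We say that an experiment \emph{resolves $N$ waveforms} if, under quantum gravity, the distribution of its data given $f_A,f_B$ depends only on the $2N$ numbers $(\phi_k,f_j),$ for some fixed orthonormal $\phi_k.$
Ours is of this kind, as $f_\pm$ enters Eq.~\eqref{eq:r} only through $(\phi_k,f_\pm).$
The data then arise, by one and the same random map, from $2N$ independent Gaussians.
Their variance is $S$ for quantum gravity and $S+\hbar g$ for the KTM model.
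No test can outperform one with direct access to these numbers, and by the Neyman-Pearson lemma the best such test thresholds their sum of squares.
Hence, if quantum gravity passes with probability at least $1-p,$ the KTM model passes with probability at least
\be
\beta=F_{2N}\!\left(\frac{x_p}{1+\epsilon}\right),\qquad F_{2N}(x_p)=1-p,
\label{eq:beta}
\ee
where $F_{2N}$ is the chi-squared distribution function with $2N$ degrees of freedom.

Conversely, let our test be passed when $\sum_kR_k\le x_pS,$ and take $\eta_d=1,$ $\alpha\to\infty.$
Quantum gravity passes with probability $1-p$ by Eq.~\eqref{eq:V}.
For $\epsilon<1,$ Eq.~\eqref{eq:dom} shows that no classical model passes with probability above $\beta,$ and the first Appendix extends this to all $\epsilon.$
\emph{Equation~\eqref{eq:beta} is thus the exact optimal trade-off between the two errors, over all experiments resolving $N$ waveforms and against all classical models.}
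For $\epsilon\ll1,$ the least time is
\be
t\approx\frac{(z_p+z_\beta)^2}{2B}\left(\frac{\gamma_mk_BT}{\hbar\omega_G^2}\right)^2,
\label{eq:topt}
\ee
where $z_p$ is the standard normal value exceeded with probability $p.$
The parameters of Ref.~\cite{DM} give $\epsilon\approx3\times10^{-8}.$
Its squeezing appears within a month, but telling quantum gravity from the KTM model would take any experiment of kilohertz bandwidth over $10^4$ years.

Assumptions (i) and (ii) cannot be dropped.
Suppose the true noise is $S+\Delta S,$ with only $S$ vouched for.
The excess is a local random force, which a classical model can absorb, so Eqs.~\eqref{eq:main} and \eqref{eq:dom} stand.
The quantum variances rise by $\Delta S,$ leaving a gap $\hbar g-\Delta S.$
If $\Delta S\ge\hbar g,$ the KTM model with added local noise is identical to quantum gravity in every experiment.
\emph{A calibration with $\Delta S<\hbar g$ is therefore necessary and sufficient,} and $S=0$ recovers the barrier of Ref.~\cite{Li}.
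The calibration must not count gravitational noise as thermal, a caveat shared with Ref.~\cite{Assisted}.
Likewise, for $\epsilon\le1,$ a model able to read $f_j$ could cancel part of it and substitute its own noise undetected.

Finally, let the bandwidth be unlimited, but let the time average of $\avg{\q_A^2+\q_B^2}/2$ be at most $\sigma^2.$
We impose this along the family $0\le\theta\le1$ in which the coefficient of $\q_A\q_B$ and the force noise are
\be
g_\theta=g\,(1-\theta/2),\qquad S_\theta=S+\theta\hbar g/2.
\label{eq:family}
\ee
It joins quantum gravity to a classical model, the KTM model at half strength.
Define the SNR of any statistic as the difference of its means at the two ends, divided by its largest standard deviation along the family.
We prove in the second Appendix that \emph{every experiment obeys}
\be
{\rm SNR}^2\le\frac{t}{t_C},\qquad t_C=\frac{S}{g^2\sigma^2},
\label{eq:tC}
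\ee
and that the two error probabilities of any test sum to at least $1-\tfrac12\sqrt{t/t_C}.$
Notably, $t_C$ is the time a Cavendish experiment needs to detect the force $g\sigma$ in the same thermal noise.

A leading-order evaluation shows that our scheme comes close to this limit.
Take a stiff trap, $\omega_m\to\infty$ at fixed $\alpha/\omega_m^2,$ and filter the light so that only the $N$ waveforms reach the masses.
Then $\q_j\to\alpha\X_j/m\omega_m^2,$ every $n_k$ tends to $n=(\hbar m\omega_m^2/\alpha)^2,$ and $\sigma^2=N\hbar^2/2nt.$
With $\eta_d=1$ and $n=S,$ Eq.~\eqref{eq:snr} gives ${\rm SNR}^2=t/2t_C.$
We have not closed this factor of two.

\emph{Conclusions:}
Three conclusions follow from our assumptions.

Firstly, a temperature-independent signature need not be confined to particular models of gravity.
Equation~\eqref{eq:main} covers all of LOCC, and quantum gravity violates it even when the masses and the light are unentangled throughout.
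Table~\ref{tab} compares it with earlier tests.

Secondly, the KTM model, though Gaussian and memoryless, is the hardest classical model to exclude at a given bandwidth.
Neither memory nor non-Gaussian noise helps a classical theory to hide.
Neither auxiliary interactions nor entangled probes let an experiment beat Eq.~\eqref{eq:beta}.

Thirdly, heat can be paid for with time and calibration, but not cheaply.
The time in Eq.~\eqref{eq:topt} grows as $(\gamma_mT)^2,$ and $S$ must be known to a fractional accuracy $\epsilon.$
These costs belong to the problem rather than to our scheme, and indicate how good an oscillator must be before the attempt is worthwhile.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Signature & Models tested & Requirement\\ \hline
Squeezing~\cite{DM} & Schr\"odinger-Newton & Any $\epsilon$\\ \hline
Entanglement~\cite{Miao,Li} & All LOCC & $\epsilon>1$\\ \hline
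Diffusion~\cite{Angeli} & Markovian & Known $S$\\ \hline
Assisted~\cite{Assisted} & Markovian & Known $S,$ and a\\
 & & second coupling\\ \hline
Eq.~\eqref{eq:main} & All LOCC & Known $S$\\ \hline
\end{tabular}
\caption{Tests of classical gravity, with the models for which each has been analysed. The last three work at any $\epsilon.$}
\label{tab}
\end{table}

\emph{Appendix - The bound for all classical models:}
Only finitely many temporal modes of each beam enter the $\hat u_{\pm k}.$
In a classical model their state $\rho$ is separable, so its partial transpose $\rho^\Gamma$ is a state.
Transposing $B$ reverses the sign of $\bY_B$ in the characteristic function~\cite{Simon}, and so exchanges $\bY_+$ with $\bY_-.$
The characteristic function of the $\hat u_{\pm k}$ in $\rho$ thus equals that of
\be
\hat u^\Gamma_{\pm k}=\bY_\mp[a_{\pm k}]+\bX_\pm[b_{\pm k}]
\ee
in $\rho^\Gamma.$
Operators with equal signs commute, while Eq.~\eqref{eq:filters} gives
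\begin{align}
[\hat u^\Gamma_{+k},\hat u^\Gamma_{-l}]&=\im(b_{+k},a_{-l})-\im(a_{+k},b_{-l})\nonumber\\
&=\im\hbar\big(\phi_k,(L_+-L_-)\phi_l\big)+2\im\,n(\phi_k,\phi_l)\nonumber\\
&=2\im c_k\delta_{kl},\qquad c_k=\hbar g+n_k.
\label{eq:comm}
\end{align}
These are the quadratures of $N$ oscillators with vacuum variances $c_k.$
The joint distribution of the $u_{\pm k}$ is therefore the Wigner function of some state of these oscillators.

The noise $\xi$ is isotropic, and the $R_k$ are unchanged by rotating any of the phase planes.
We may thus replace this state by its phase average, a mixture of products of number states.
For one oscillator, the Wigner function $W_\ell$ of the $\ell$th number state satisfies
\be
\int W_\ell\,e^{-\mu(u_+^2+u_-^2)}\,du_+du_-=\frac{(1-2\mu c)^\ell}{(1+2\mu c)^{\ell+1}}.
\ee
Averaging $e^{-\mu R}$ over $\xi$ replaces $\mu$ by $\mu/(1+2\mu S_*)$ and supplies a factor $1/(1+2\mu S_*).$
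Hence
\be
\avg{e^{-\mu R}}_\ell=\frac{h(\mu)^\ell}{1+2\mu(S_*+c)},\quad h(\mu)=\frac{1+2\mu(S_*-c)}{1+2\mu(S_*+c)}.
\ee
Since $|h|\le1$ and $S_*+c_k=V_k+\hbar g,$ multiplying over the oscillators and averaging over the mixture proves Eq.~\eqref{eq:main}.

If $S_*\ge c,$ then $\lambda=(S_*-c)/(S_*+c)$ lies in $[0,1),$ and
\be
h(\mu)=\lambda+\frac{1-\lambda}{1+2\mu(S_*+c)}.
\ee
This is the Laplace transform of a nonnegative random variable, and so is $h^\ell.$
The vector of the $R_k$ is then distributed as that of the $(V_k+\hbar g)\chi_k,$ plus an independent vector with nonnegative entries.
This proves Eq.~\eqref{eq:dom}.

For $\epsilon\ge1,$ attaining Eq.~\eqref{eq:beta} uses a theorem of Lieb and Ostrover~\cite{LO}: among all states of $N$ identical oscillators, the vacuum maximises the integral of the Wigner function over any centred ball.
Given $u,$ the probability of passing is the indicator of such a ball convolved with an isotropic Gaussian.
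It is a radial, decreasing Schwartz function, and so a positive mixture of indicators of balls.
Its Weyl operator is norm-continuous in $S_*$ and in the $c_k,$ which all tend to $\hbar g$ as $\alpha\to\infty.$
The largest probability of passing thus tends to the vacuum value, which is $\beta.$

\emph{Appendix - The bound for all experiments:}
We use the purification method of noisy quantum metrology~\cite{Escher,Demkowicz}, which has also been applied to sensing diffusion~\cite{Gardner}.
Divide $t$ into steps of length $\tau,$ separated by arbitrary operations that do not depend on $\theta.$
These include all local terms of Eq.~\eqref{eq:H}, and we purify them.
As $\q_A\q_B=(\q_+^2-\q_-^2)/2,$ one step of Eq.~\eqref{eq:family} acts on the position eigenstates of each mode $\pm$ through the isometry
\be
|x\rangle\mapsto e^{\mp\im g_\theta\tau x^2/2\hbar}\,|x\rangle|z\rangle,\qquad z=e^{\pm\im\vartheta}\sqrt{S_\theta\tau}\,x/\hbar.
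\ee
Here $|z\rangle$ is a coherent state of a fresh environment mode $\hat e.$
Tracing it out gives the required factor $\exp[-S_\theta\tau(x-x')^2/2\hbar^2]$ for any phase $\vartheta(\theta).$

With a dot now denoting $d/d\theta,$
\be
\frac{d}{d\theta}|z\rangle=\dot z\,(\hat e^\dagger-z^*)|z\rangle+\im\,{\rm Im}(z^*\dot z)|z\rangle.
\ee
We choose $\dot\vartheta=\hbar\dot g_\theta/2S_\theta,$ so that the last term cancels the derivative of the phase factor.
The remaining term is orthogonal to $|z\rangle$ and has squared norm
\be
|\dot z|^2=\frac{\dot S_\theta^2+\hbar^2\dot g_\theta^2}{4\hbar^2S_\theta}\,\tau x^2=\frac{g^2\tau x^2}{8S_\theta}.
\ee
Each isometry $U$ therefore has $U^\dagger\dot U=0.$
The contributions of different steps and modes to the derivative of the final pure state $|\Psi\rangle$ are then mutually orthogonal, whence
\be
\|\dot\Psi\|^2=\frac{g^2}{8S_\theta}\sum_{\rm steps}\tau\avg{\q_A^2+\q_B^2}\le\frac{t}{4t_C}.
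\ee
This holds uniformly in $\tau,$ and so in the continuum limit.
Any observable $\hat O$ with standard deviation $\Delta O$ has $|d\langle\hat O\rangle/d\theta|\le2\|\dot\Psi\|\,\Delta O.$
Integrating over $\theta$ gives Eq.~\eqref{eq:tC}.
The trace distance between the two final states is at most $\int_0^1\|\dot\Psi\|\,d\theta\le\tfrac12\sqrt{t/t_C},$ which gives the bound on the error probabilities.

\emph{Appendix - Friction:}
Let each mass also couple to a local Ohmic bath at zero temperature, with friction $\gamma_m.$
Replace $L_\pm\phi$ by $L_\pm\phi-m\gamma_m\,d\phi/dt'$ in Eq.~\eqref{eq:filters}, and keep only waveforms that are even about $t/2.$
The new term is odd, so it is orthogonal to every $\phi_k$ and $L_\pm\phi_k.$
The observables still commute, and Eqs.~\eqref{eq:Sstar}, \eqref{eq:comm}, \eqref{eq:main} and \eqref{eq:dom} hold with the correspondingly modified $n_k.$
Equation~\eqref{eq:uQ} acquires the zero-point force of the bath, of spectral density $\hbar m\gamma_m|\omega|.$
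At the cost of halving $N,$ the gap in a long run thus becomes $\hbar g-\hbar m\gamma_m|\omega|.$
The change is negligible for $\gamma_m|\omega|\ll2\omega_G^2,$ that is, for $\hbar|\omega|\ll2\epsilon k_BT.$

\end{document}
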